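\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{note}{Note}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\BR}{\mathit{BR}}
\newcommand{\WK}{\mathit{WK}}
\newcommand{\VI}{\mathit{VI}}
\newcommand{\LV}{\mathit{LV}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Pool}{\mathcal{Z}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\wstep}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\num}[1]{\langle #1\rangle}

\title{Weak Bisimulation Finiteness of\\ Pushdown Systems Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A process is weak bisimulation finite, or weakly regular, if it is weakly
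bisimilar to a finite-state process. For pushdown systems this property is
known to be decidable when the silent steps are deterministic, while the
general case has been open. We show that it is undecidable.

This is so already for one-counter nets with a single visible action, and for
pushdown systems with two control states whose silent steps never pop. The
result also holds for branching bisimilarity and for bisimilarity after
contraction of the silent steps.

We treat each of these equivalences as the outcome of an iterated
elimination, described by a monotonic operator, and compare it with the
outcome of a much simpler operator that acts on the positions of an
arithmetic program. One construction then serves all the equivalences.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A system with infinitely many states may exhibit only finitely many
behaviours. It can then be replaced by a finite system, to which the methods
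of finite-state verification apply. Recognizing this situation is known as the
\emph{finiteness}, or \emph{regularity}, problem.

For deterministic pushdown automata and language equivalence the problem was
solved in \cite{Ste67} and \cite{Val75}. For nondeterministic pushdown systems
and bisimilarity its decidability was established in \cite{Jan20}. When silent
steps are present one uses weak bisimilarity, in which a step may be matched
with the help of any number of silent steps. G\"oller and Parys \cite{GP26}
proved that weak bisimulation finiteness of pushdown systems is
2-\textsc{ExpTime}-complete, provided the silent steps are deterministic.
Whether it is decidable without this proviso is a long-standing question; see
the survey \cite{Srb13} and the recent discussion in \cite{GP26}.

The following example shows what nondeterministic silent steps can do.

\begin{example} \label{exa:count} \emph{A countdown that collapses}.

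Consider the states $c(0), c(1), \ldots$ with the steps
$c(m+1) \step{a} c(m)$. No two of them are equivalent. Add a state $z$ with
the loop $z \step{a} z$, and a silent step $c(m+1) \step{\tau} z$ for each
$m$. The states $c(m)$ are still pairwise inequivalent, since $m$ is the
number of $a$-steps needed to reach a deadlock.

Now let $z$ offer a copy of $c(2)$. That is, add three states $d_0,d_1,d_2$
and the steps
\[
z \step{a} d_2 \step{a} d_1 \step{a} d_0, \qquad
d_2 \step{\tau} z, \qquad d_1 \step{\tau} z .
\]
Then $z$ can match the step $c(3) \step{a} c(2)$, and $c(3)$ can match every
step of $z$ by first moving silently to $z$. So $c(3)$ is weakly bisimilar to
$z$. But then the loop of $z$ matches the step $c(4) \step{a} c(3)$, and so
on. All states $c(m)$ with $m \geq 3$ have become equivalent.
\hfill$\Box$
\end{example}

So one copy of one state suffices to make the whole system finite. We shall
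let $z$ offer \emph{conditional} copies of infinitely many states $c(m)$, each
of which is faithful only if a certain computation succeeds.

Weak bisimilarity itself is undecidable for pushdown systems \cite{Srb02} and
for one-counter nets \cite{May03}. The reductions used there do not settle our
question. They check a computation by reading out the stack or the counter
with visible steps, and the part of the system that does this has infinitely
many behaviours whatever the result of the check. We need a checking device
that collapses when the check succeeds.

\subsection{Approach and summary of results}

We use the terminology in which Apt \cite{Apt06} compared the definitions of
rationalizability in strategic games. Each elimination procedure is presented
as an operator on a complete lattice and is iterated transfinitely. If the
operator is monotonic, its outcome is its largest fixpoint and does not depend
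on the order of elimination. Different procedures can then be compared
without following their individual rounds.

Here three operators eliminate pairs of states that behave differently. A
fourth one eliminates the positions of an arithmetic program from which the
computation cannot continue. The program determines a \emph{threshold} $N$,
the least input that is never eliminated, and it is undecidable whether such
an input exists. We construct a one-counter net in which each of the first
three operators separates the states of a countdown exactly up to $N$.

The lattice-theoretic facts involved are elementary, and the work lies in the
construction. Its main difficulty is a circularity. The countdown that may
collapse is also the one that checks the arithmetic. Since we deal with
largest fixpoints, a collapse could validate a wrong computation, which in
turn would justify the collapse. We exclude this by using programs whose
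values never increase, and by carrying out the elimination in the order of the
values.

As a result, finiteness is undecidable for one-counter nets, and hence for
one-counter automata and pushdown systems, with respect to branching
bisimilarity, weak bisimilarity and bisimilarity after contraction of the
silent steps. We also show that the size of the equivalent finite system has
no computable bound, and that one cannot decide whether the silent steps of a
pushdown system can be dispensed with.

Several ingredients are borrowed. The coding of counters by exponents of
primes is due to Minsky \cite{Min67}, and our programs resemble those of
Conway \cite{Con72}. Guessing a counter value silently and checking it by
counting down at two different speeds is the technique of Mayr \cite{May03}.
Letting one state imitate all steps of another is a form of the defender's
forcing of Jan\v{c}ar and Srba \cite{JS08}. What we add is the countdown that
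collapses through its own conditional copies, and the proof that it does not
collapse too early.

\subsection{Plan of the paper}

Sections \ref{sec:prelim} and \ref{sec:lattices} recall the systems we study
and the facts about operators that we need. The three equivalences are defined
in Section \ref{sec:three} and the programs in Section \ref{sec:lv}. In
Section \ref{sec:net} we associate a net with each program, and in Section
\ref{sec:coincide} we relate the outcomes of the four operators. The
undecidability results are derived in Section \ref{sec:undec} and sharpened in
Section \ref{sec:restr}. In Section \ref{sec:comp} we compare them with
earlier work, and in Section \ref{sec:conc} we indicate what they do not
cover.

\section{Process theoretic preliminaries}
\label{sec:prelim}

\subsection{Transition systems}

A \emph{transition system} consists of a set of states, a finite set of
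\emph{actions}, and a relation $\step{\ell}$ on the states for each action
$\ell$. One action, $\tau$, is \emph{silent} and the others are
\emph{visible}. We write $\wstep{\tau}$ for the reflexive and transitive
closure of $\step{\tau}$. For visible $\ell$ we write $s \wstep{\ell} s'$ if
$s \wstep{\tau} s_0 \step{\ell} s_1 \wstep{\tau} s'$ for some $s_0, s_1$. The
set of \emph{weak $\ell$-successors} of $s$ is
\[
S_\ell(s) := \{ s' \mid s \wstep{\ell} s' \}.
\]
States of two systems are compared in their disjoint union. We put
$\Nat := \{0,1,2,\ldots\}$.

\subsection{Pushdown systems and one-counter nets}

A \emph{pushdown system} has finitely many control states, stack symbols and
rules. A rule has the form $(p,Y) \step{\ell} (p',v)$, where $p,p'$ are
control states, $Y$ is a stack symbol and $v$ is a word of stack symbols. It
yields the steps $(p,Yw) \step{\ell} (p',vw)$ between \emph{configurations},
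for all words $w$. The rule \emph{pops} if $v$ is the empty word
$\varepsilon$.

A \emph{one-counter net} has finitely many control states and rules
$p \step{\ell,\,d} p'$ with $d \in \{-1,0,+1\}$. Its configurations are
written $p(n)$, where $n \in \Nat$. The rule yields the steps
$p(n) \step{\ell} p'(n+d)$ for all $n$ with $n+d \geq 0$. So there is no test
for zero. A net is a special case of a pushdown system: represent $p(n)$ by
$(p, I^n\bot)$.

\section{Operators on complete lattices}
\label{sec:lattices}

We use the terminology of \cite{Apt06}. Let $T$ be an operator on a complete
lattice $(D,\subseteq)$ with the largest element $\top$. Its
\emph{iterations} are
\[
T^0 := \top, \qquad T^{\alpha+1} := T(T^\alpha), \qquad
T^\beta := \bigcap_{\alpha<\beta} T^\alpha \ \mbox{ for limit $\beta$.}
\]
The least $\alpha$ with $T^{\alpha+1} = T^\alpha$ is the \emph{closure
ordinal} of $T$, and $T^\alpha$ is then its \emph{outcome}. The operator is
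\emph{monotonic} if $G \subseteq G'$ implies $T(G) \subseteq T(G')$. We rely on
the following form of the result of \cite{Tar55}.

\medskip
\noindent
\textbf{Tarski's Fixpoint Theorem.}
\emph{A monotonic operator $T$ has an outcome. It is a fixpoint of $T$ and it
includes every $G$ such that $G \subseteq T(G)$.}
\medskip

We call such a $G$ a \emph{post-fixpoint} of $T$. The next lemma is a special
case of \cite[Lemma 1]{Apt06}.

\begin{lemma} \label{lem:inc}
If $T$ and $T'$ are monotonic and $T(G) \subseteq T'(G)$ for all $G$, then the
outcome of $T$ is included in the outcome of $T'$.
\end{lemma}

\begin{proof}
The outcome of $T$ is a post-fixpoint of $T'$.
\end{proof}

\section{The $\BR$, $\WK$ and $\VI$ operators}
\label{sec:three}

Fix a transition system. The symmetric relations on its states form a complete
lattice. We consider three operators on it, whose names stand for
`branching', `weak' and `visible'.

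\begin{definition}
Let $R$ be a symmetric relation. The pair $(s,t)$ belongs to $\BR(R)$,
$\WK(R)$ or $\VI(R)$ if the respective condition below holds, both as stated
and with $s$ and $t$ interchanged.
\begin{description}
\item[$\BR$:] If $s \step{\ell} s'$, then either $\ell = \tau$ and $s' R\, t$,
or $t \wstep{\tau} t_0 \step{\ell} t'$ for some $t_0, t'$ with $s\, R\, t_0$
and $s' R\, t'$.
\item[$\WK$:] If $s \wstep{\ell} s'$, then $t \wstep{\ell} t'$ for some $t'$
with $s' R\, t'$.
\item[$\VI$:] The same as for $\WK$, but only for visible $\ell$.
\end{description}
These operators are monotonic. We denote their outcomes by $\simeq$, $\approx$
and $\sim$, respectively.
\hfill$\Box$
\end{definition}

The relation $\simeq$ is \emph{branching bisimilarity} \cite{GW96} and
$\approx$ is \emph{weak bisimilarity} \cite{Mil89}. The relation $\sim$ is
ordinary bisimilarity in the system obtained by contracting the silent steps,
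that is, by taking the relations $\wstep{\ell}$ with visible $\ell$ as the
steps. All three are equivalence relations (for $\simeq$ see \cite{Bas96}),
and
\[
{\simeq} \ \subseteq\ {\approx} \ \subseteq\ {\sim}.
\]
The first inclusion is from \cite{GW96} and the second holds by Lemma
\ref{lem:inc}. That $\sim$ is a fixpoint of $\VI$ means the following.

\begin{description}
\item[F] $s \sim t$ iff for each visible $\ell$ the sets $S_\ell(s)$ and
$S_\ell(t)$ meet the same classes of $\sim$.
\end{description}

We say that a state is \emph{finite up to} an equivalence if the states
reachable from it lie in finitely many of its classes. For each of our three
equivalences the usual quotient construction shows that this holds iff the
state is equivalent to a state of a finite system. \emph{Weak bisimulation
finiteness} is finiteness up to $\approx$.

The following folklore observation expresses it as a property of the
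elimination process.

\begin{note} \label{not:closure}
A state $s$ is finite up to $\approx$ iff the closure ordinal of $\WK$ on the
system of states reachable from $s$ is finite.
\end{note}

\begin{proof}
Two states are related by $\WK^{k+1}$ iff for each action their weak
successors meet the same classes of $\WK^{k}$. So by induction each $\WK^k$
with $k$ finite is an equivalence with finitely many classes. This gives one
implication. If $\approx$ has finitely many classes, then only finitely many
equivalences include it, so the decreasing sequence $\WK^0, \WK^1, \ldots$
becomes constant.
\end{proof}

\section{The $\LV$ operator}
\label{sec:lv}

By a \emph{form} we mean a function $n \mapsto kn+j$ on $\Nat$, where $k$ and
$j$ are integers with $1 \leq j \leq k$. We call $k$ its \emph{slope}. All
values of a form are positive.

\begin{definition}
A \emph{program} consists of a finite set $\Lambda$ of \emph{labels}, a
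\emph{start label} $a \in \Lambda$, and a finite non-empty set of
\emph{instructions} $(q,g) \vdash (r,f)$. Here $q,r \in \Lambda$ and $g,f$ are
forms such that
\begin{equation} \label{equ:down}
f(n) \leq g(n) \quad \mbox{for all $n \in \Nat$.}
\end{equation}
A \emph{position} is a pair $(q,m)$, where $q \in \Lambda$ and $m$ is a
positive integer. For each instruction as above and each $n \in \Nat$ we call
$(r,f(n))$ a \emph{successor} of $(q,g(n))$.
\hfill$\Box$
\end{definition}

On the lattice of sets of positions we define the monotonic operator
\[
\LV(G) := \{ (q,m) \mid \mbox{$(q,m)$ has a successor in $G$} \}.
\]
We call the positions in its outcome \emph{live}. By Tarski's Fixpoint Theorem
these are the positions at which an infinite sequence of successors starts.
The \emph{threshold} of the program is the least $m$ such that $(a,m)$ is
live, and is $\infty$ if there is no such $m$.

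Recall that a two-counter machine has finitely many labels, among them an
initial label $q_0$ and a halting label $h$. Each label other than $h$ carries
one command, of one of the two kinds displayed in the proof below. The machine
starts with both counters equal to $0$. Its halting problem is
$\Sigma^0_1$-complete \cite{Min67}.

\begin{lemma} \label{lem:program}
From a two-counter machine $M$ one can compute a program whose threshold $N$
is finite iff $M$ halts. If $M$ halts after $K$ steps, then $N \geq 5^K$.
\end{lemma}

\begin{proof}
Index the counters of $M$ by the primes $p \in \{2,3\}$. Take the labels of
$M$ and a new start label $a$. The program has the instructions
\[
(a,\, 6n+1) \vdash (q_0,\, 6n+1), \qquad (h,\, n+1) \vdash (h,\, n+1).
\]
For a command `$q$: increment counter $p$ and go to $r$' it has the
instruction
\[
(q,\, 5n+5) \vdash (r,\, pn+p).
\]
For a command `$q$: if counter $p$ is zero go to $r$, else decrement it and go
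to $r'$' it has the instructions
\[
(q,\, 5pn+5j) \vdash (r,\, pn+j) \ \mbox{ for $0<j<p$}, \qquad
(q,\, 5pn+5p) \vdash (r',\, n+1).
\]
All of them satisfy (\ref{equ:down}).

Let a position $(q,m)$ with $q \neq a$ represent the configuration of $M$ with
the label $q$ in which counter $p$ holds the exponent of $p$ in $m$. Suppose
$q \notin \{a,h\}$. If $5$ does not divide $m$, then $(q,m)$ has no successor.
Otherwise it has exactly one. This successor represents the next configuration
of $M$, and in it the exponent of $5$ is smaller by one.

Further, all positions $(h,m)$ are live. The position $(a,m)$ has a successor
iff $m \equiv 1 \pmod 6$, and this successor, $(q_0,m)$, represents the
initial configuration. Hence $(a,m)$ is live iff $m \equiv 1 \pmod 6$ and $M$
halts after a number $K$ of steps such that $5^K$ divides $m$. If $M$ halts
after $K$ steps, then $m := 25^K$ meets these conditions.
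\end{proof}

\section{The net of a program}
\label{sec:net}

In this and the next section we fix a program and denote its threshold by $N$.
The visible actions of its net are the labels of the program and one new
action $b$. The start label $a$ also serves as the action of the countdown.
The control states and the rules come in three groups.

\medskip
\noindent
\emph{The pool.} There is a control state $z$ with the rules
\[
z \step{\tau,\,+1} z, \qquad z \step{\tau,\,-1} z, \qquad
z \step{a,\,0} z, \qquad z \step{b,\,0} z .
\]

\noindent
\emph{The countdowns.} Let $k$ be $1$ or the slope of a form that occurs in
the program. For each such $k$ there are control states
$c_{k,0}, \ldots, c_{k,k}$ with the rules
\[
\begin{array}{llll}
c_{k,j} \step{a,\,0} c_{k,j-1}, \quad &
c_{k,j} \step{\tau,\,0} z, \quad &
c_{k,j} \step{b,\,0} z \quad & (1 \leq j \leq k), \\[2mm]
c_{k,0} \step{a,\,-1} c_{k,k-1}, \quad &
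c_{k,0} \step{\tau,\,-1} z, \quad &
c_{k,0} \step{b,\,-1} z. &
\end{array}
\]

\noindent
\emph{The instructions.} For each instruction $\iota$, say
$(q,\, k_1 n+j_1) \vdash (r,\, k_2 n+j_2)$, there are control states $t_\iota$
and $x_\iota$ and the rules
\[
\begin{array}{lll}
z \step{q,\,0} t_\iota, & & \\[2mm]
t_\iota \step{a,\,0} c_{k_1,j_1-1}, \quad &
t_\iota \step{\tau,\,0} z, \quad &
t_\iota \step{b,\,0} x_\iota, \\[2mm]
x_\iota \step{r,\,0} c_{k_2,j_2}, &
x_\iota \step{\tau,\,0} z. &
\end{array}
\]

We use the following names for the configurations.
\begin{itemize}
\item The \emph{pool} is the set $\Pool := \{ z(n) \mid n \in \Nat\}$. Its
elements can reach each other by silent steps.

\item The \emph{numerals} are the configurations $c_{k,j}(n)$, of \emph{value}
$kn+j$, and the elements of the pool, of value $\infty$. For $m \in \Nat$ we
write $\num{m}$ for the numeral $c_{1,0}(m)$.

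\item Let $\iota$ be the instruction $(q,g) \vdash (r,f)$. Then $t_\iota(n)$
is a \emph{copy} of \emph{value} $g(n)$, and $x_\iota(n)$ is its \emph{claim}.
The \emph{target} of both is the position $(r,f(n))$. We call them \emph{true}
if the target is live and \emph{false} otherwise.
\end{itemize}

A numeral of value $0$ has no steps. A numeral $s$ of a finite positive value
$m$ has three: an $a$-step to a numeral of value $m-1$, which we denote by
$s^-$, and a $\tau$-step and a $b$-step to the pool. A copy $s$ of value $m$
likewise has an $a$-step to a numeral $s^-$ of value $m-1$ and a $\tau$-step
to the pool, but its $b$-step leads to its claim.

So a copy behaves as a numeral if its claim behaves as the pool. For this the
pool has to match the only visible step of the claim, which calls for another
copy. In this way a sequence of copies traces a computation of the program.

All elements of the pool have the same set of weak $\ell$-successors, which we
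denote by $P_\ell$. Every silent rule leads to $z$, so the weak successors can
be read off the rules.

\begin{note} \label{not:succ}
\mbox{}
\begin{enumerate}
\item $P_b = \Pool \subseteq P_a$. For $q \in \Lambda$ the set
$P_q \setminus \Pool$ consists of the copies $t_\iota(n)$, where $n \in \Nat$
and $\iota$ is an instruction of the form $(q,g) \vdash (r,f)$.

\item Let $s$ be a copy or a numeral of a finite positive value. Then
\[
S_a(s) = P_a \cup \{s^-\}, \qquad
S_q(s) = P_q \ \mbox{ for $q \in \Lambda \setminus \{a\}$.}
\]
Further, $S_b(s) = \Pool$ if $s$ is a numeral, and
$S_b(s) = \Pool \cup \{x_\iota(n)\}$ if $s = t_\iota(n)$.
\hfill$\Box$
\end{enumerate}
\end{note}

\section{Where the outcomes coincide}
\label{sec:coincide}

We now show that the outcomes of $\BR$, $\WK$ and $\VI$ agree on the numerals
and are determined there by the outcome of $\LV$. It suffices to prove the
required equivalences for $\simeq$ and the required inequivalences for $\sim$.
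For $m \in \Nat \cup \{\infty\}$ put
\[
[m] := \left\{
\begin{array}{ll}
m & \mbox{if $m \leq N$,} \\
\infty & \mbox{otherwise.}
\end{array}
\right.
\]

\subsection{From $\LV$ to $\BR$}

First we turn the outcome of $\LV$ into a post-fixpoint of $\BR$. We give each
configuration a \emph{colour}:
\begin{itemize}
\item a numeral or a true copy of value $m$ has the colour $[m]$,
\item a true claim has the colour $\infty$,
\item a false claim with the target $(r,m')$ has the colour $(r,[m'])$,
\item a false copy of value $m$ with the target $(r,m')$ has the colour
$(\min(m,N+2),\, r,\, [m'])$, where $\infty + 2 = \infty$.
\end{itemize}

\begin{lemma} \label{lem:colour}
Configurations of the same colour are branching bisimilar. In particular, so
are numerals of the same value.
\end{lemma}

\begin{proof}
Let $R$ relate the configurations of the same colour. By Tarski's Fixpoint
Theorem it suffices to show that $R \subseteq \BR(R)$. By the \emph{profile}
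of $s$ we mean the set of pairs $(\ell,\kappa)$ such that $s$ has an
$\ell$-step to a configuration of the colour $\kappa$.

A colour other than $\infty$ determines the profile:
\[
\begin{array}{l|l}
\mbox{colour} & \mbox{profile} \\ \hline
0 & \emptyset \\
m, \mbox{ where } 0<m<\infty & \{(a,m-1),\ (\tau,\infty),\ (b,\infty)\} \\
(r,\nu) & \{(r,\nu),\ (\tau,\infty)\} \\
(\mu,r,\nu) & \{(a,[\mu-1]),\ (\tau,\infty),\ (b,(r,\nu))\}
\end{array}
\]
In the first row we used the fact that copies have positive values, and in the
second that the claim of a true copy is true. For the last row note that
$\mu = \min(m,N+2)$ implies $[m-1] = [\mu-1]$. So if $s$ and $t$ share a
colour other than $\infty$, then each step of $s$ is matched by a single step
of $t$.

Suppose now that $s$ and $t$ have the colour $\infty$. Then
$t \wstep{\tau} z(n)$ and $s\, R\, z(n)$ for all $n$. So it is enough to show
that each pair in the profile of $s$ is in the profile of some $z(n)$.

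This is clear if $s \in \Pool$, and it is clear for the pairs
$(\tau,\infty)$, $(a,\infty)$ and $(b,\infty)$. Two cases remain. One is the
pair $(a,N)$, which occurs when $N$ is finite and $s$ is a numeral or a true
copy of value $N+1$. The other is the pair $(r,[m'])$, which occurs when $s$
is a true claim with the target $(r,m')$.

In both cases the pair equals $(q,[m])$ for a live position $(q,m)$. The live
positions form a fixpoint of $\LV$. So there are an instruction $\iota$, say
$(q,g) \vdash (r',f)$, and $n \in \Nat$ such that $g(n) = m$ and $(r',f(n))$
is live. Then $z(n) \step{q} t_\iota(n)$, and $t_\iota(n)$ is a true copy of
the colour $[m]$.
\end{proof}

\subsection{From $\VI$ to $\LV$}

In the other direction we extract a post-fixpoint of $\LV$ from the outcome of
$\VI$. This is possible only in the range where the numerals have already been
separated, which motivates the first of the following notions.

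\begin{definition}
A number $m \in \Nat$ is \emph{sharp} if every numeral $s$ with
$s \sim \num{m}$ has the value $m$. A pair $(q,m) \in \Lambda \times \Nat$ is
\emph{offered} if $u \sim \num{m}$ for some $u \in P_q$.
\hfill$\Box$
\end{definition}

\begin{lemma} \label{lem:offered}
Suppose that $0, \ldots, m$ are sharp. Then each offered pair $(q,m')$ with
$m' \leq m$ is a live position.
\end{lemma}

\begin{proof}
Let $G$ be the set of these pairs. Take $(q,m') \in G$ and $u \in P_q$ with
$u \sim \num{m'}$. As $m'$ is sharp, $u \notin \Pool$. So by Note
\ref{not:succ}$(i)$ we have $u = t_\iota(n)$ for some $n$ and some instruction
$\iota$ of the form $(q,g) \vdash (r,f)$.

Since $u \step{b} x_\iota(n)$, by property \textbf{F} the numeral $\num{m'}$
has a weak $b$-successor equivalent to $x_\iota(n)$. Hence $m' > 0$, so
$(q,m')$ is a position, and by Note \ref{not:succ}$(ii)$
\begin{equation} \label{equ:claim}
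x_\iota(n) \sim z(0).
\end{equation}

We draw two conclusions from (\ref{equ:claim}). First, by Lemma
\ref{lem:colour} we have $u^- \sim \num{g(n)-1}$. Together with
(\ref{equ:claim}) and Note \ref{not:succ}$(ii)$ this shows that for each
visible action the weak successors of $u$ and of $\num{g(n)}$ meet the same
classes. So $\num{g(n)} \sim u \sim \num{m'}$ by property \textbf{F}, and
$g(n) = m'$ because $m'$ is sharp. Thus $(r,f(n))$ is a successor of $(q,m')$.

Second, $x_\iota(n)$ has an $r$-step to a numeral of value $f(n)$. By
(\ref{equ:claim}), property \textbf{F} and Lemma \ref{lem:colour} some element
of $P_r$ is equivalent to $\num{f(n)}$. So $(r,f(n))$ is offered. By
(\ref{equ:down}) we have $f(n) \leq g(n) \leq m$, and hence $(r,f(n)) \in G$.

We proved that $G \subseteq \LV(G)$, so the claim follows by Tarski's Fixpoint
Theorem.
\end{proof}

This allows us to extend the range by one.

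\begin{lemma} \label{lem:next}
Suppose that $0, \ldots, m$ are sharp and $m < N$. Let each of $s$ and $t$ be
a numeral or a copy. If $s \sim t$ and $s$ has the value $m+1$, then so has
$t$.
\end{lemma}

\begin{proof}
We have $s \step{a} s^-$ and $s^- \sim \num{m}$. So by property \textbf{F}
there is $u \in S_a(t)$ with $u \sim \num{m}$. Since $m<N$, the pair $(a,m)$
is not a live position. By Lemma \ref{lem:offered} it is not offered, so
$u \notin P_a$.

Hence the value of $t$ is neither $\infty$, for which $S_a(t) = P_a$, nor $0$,
for which $S_a(t) = \emptyset$. By Note \ref{not:succ}$(ii)$ we get $u = t^-$.
As $m$ is sharp, $t^-$ has the value $m$.
\end{proof}

We now combine both directions. Part $(i)$ is the general form of Example
\ref{exa:count}. Parts $(ii)$ and $(iii)$ describe the two cases that the
reduction has to tell apart.

\begin{theorem}[Threshold] \label{thm:threshold}
Consider the net of a program with the threshold $N$.
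\begin{enumerate}
\item For numerals $s$ and $t$ of values $m$ and $m'$, each of the statements
$s \simeq t$, $s \approx t$ and $s \sim t$ is equivalent to $[m] = [m']$.

\item If $N$ is finite, then $\simeq$ has finitely many classes.

\item If $N = \infty$, then for some visible action $q$ the set $S_q(z(0))$
meets infinitely many classes of $\sim$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $0$ is sharp, since $\num{0}$ has no steps and every numeral of
another value has an $a$-step. By induction, using Lemma \ref{lem:next} with
$s = \num{m+1}$, all natural numbers not exceeding $N$ are sharp.

\medskip
\noindent
$(i)$ If $[m] = [m']$, then $s \simeq t$ by Lemma \ref{lem:colour}. Otherwise
$m \neq m'$ and the smaller of them is a natural number not exceeding $N$. It
is sharp, so $s \not\sim t$. It remains to recall that
${\simeq} \subseteq {\approx} \subseteq {\sim}$.

\medskip
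\noindent
$(ii)$ There are finitely many colours, so Lemma \ref{lem:colour} applies.

\medskip
\noindent
$(iii)$ Take an instruction $\iota$, say $(q,g) \vdash (r,f)$. The copies
$t_\iota(n)$, $n \in \Nat$, belong to $S_q(z(0))$ and have pairwise different
positive values. All natural numbers are sharp, so by Lemma \ref{lem:next} no
two of these copies are related by $\sim$.
\end{proof}

\section{Undecidability of finiteness}
\label{sec:undec}

Call an equivalence on the states of transition systems \emph{admissible} if
it includes $\simeq$ and is included in $\sim$. Weak bisimilarity is the main
example.

\begin{theorem}[Undecidability] \label{thm:main}
\mbox{}
\begin{enumerate}
\item For each admissible equivalence it is undecidable whether a given
configuration of a given one-counter net is finite up to it.

\item Weak bisimulation finiteness is $\Sigma^0_1$-complete, both for
one-counter nets and for pushdown systems.
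\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Given a two-counter machine $M$, construct the program of Lemma
\ref{lem:program} and then its net. If $M$ halts, then by Theorem
\ref{thm:threshold}$(ii)$ the configuration $z(0)$ is finite up to $\simeq$,
and so up to each admissible equivalence. If $M$ does not halt, then by
Theorem \ref{thm:threshold}$(iii)$ it is not finite up to $\sim$, and so up to
no admissible equivalence.

\medskip
\noindent
$(ii)$ The above reduction gives the hardness. Weak bisimilarity between a
configuration of a pushdown system and a state of a finite system is decidable
\cite{JKM01}. So finiteness can be confirmed by enumerating the finite
systems.
\end{proof}

The same nets answer three related questions.

\begin{corollary} \label{cor:more}
Let $s$ range over the configurations of one-counter nets.
\begin{enumerate}
\item It is undecidable whether the closure ordinal of $\WK$ on the
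configurations reachable from $s$ is finite.

\item No computable function of the net and $s$ bounds the number of classes
of $\approx$ reachable from $s$ in all cases in which this number is finite.

\item It is undecidable whether $s \sim t$ for a configuration $t$ of some
pushdown system without silent rules.
\end{enumerate}
\end{corollary}

\begin{proof}
Part $(i)$ follows from Theorem \ref{thm:main} and Note \ref{not:closure}. For
the other parts take the net constructed from $M$, and $s := z(0)$.

\medskip
\noindent
$(ii)$ Numerals of all values are reachable from $s$. If $M$ halts after $K$
steps, then by Theorem \ref{thm:threshold} and Lemma \ref{lem:program} the
number of reachable classes is finite and exceeds $5^K$. A computable bound on
it would therefore solve the halting problem.

\medskip
\noindent
$(iii)$ If $M$ halts, then $s$ is related by $\sim$ to a state of a finite
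system. Contracting the silent steps of that system preserves $\sim$ and gives
a finite system, hence a pushdown system, without silent rules. If $M$ does
not halt, then no suitable $t$ exists. Indeed, the sets $S_q(t)$ would be
finite, contrary to property \textbf{F} and Theorem
\ref{thm:threshold}$(iii)$.
\end{proof}

\section{Two further restrictions}
\label{sec:restr}

In the net of a program both the number of actions and the number of control
states depend on the program. The former can be fixed, and with a stack
instead of a counter so can the latter.

\begin{theorem} \label{thm:restr}
Finiteness up to any admissible equivalence is undecidable
\begin{enumerate}
\item for one-counter nets with a single visible action,
\item for pushdown systems with two control states in which no silent rule
pops.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Take the net of a program, with the visible actions
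$\ell_1, \ldots, \ell_H$. We transform it into a net with one visible action
$e$. Keep the silent rules. Add control states $o, y_0, \ldots, y_H$ and the
rules
\[
o \step{e,\,0} o, \qquad y_i \step{e,\,0} y_{i-1} \ \ (1 \leq i \leq H),
\qquad p \step{e,\,0} o \ \ \mbox{for each old control state $p$.}
\]
Replace each old visible rule $\rho$, say $p \step{\ell_i,\,d} p'$, by
\[
p \step{e,\,d} u_\rho, \qquad u_\rho \step{e,\,0} p', \qquad
u_\rho \step{e,\,0} y_i,
\]
where $u_\rho$ is a new control state. We call $u_\rho(n)$ an
\emph{intermediate} configuration with the \emph{index} $i$ and the
\emph{result} $p'(n)$.

Suppose that the threshold is finite. Let $R$ relate
\begin{itemize}
\item old configurations that are branching bisimilar in the old net,
\item intermediate configurations with the same index whose results are
branching bisimilar in the old net,
\item configurations with the same control state from
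$\{o,y_0,\ldots,y_H\}$.
\end{itemize}
A step from an old configuration to an intermediate one is matched in the same
way as the visible step it replaces, and a silent step is matched as before.
Every other step is matched by a single step. So $R \subseteq \BR(R)$ in the
new net. By Theorem \ref{thm:threshold}$(ii)$ the equivalence $R$ has finitely
many classes, so $z(0)$ is finite up to $\simeq$.

Suppose that the threshold is infinite. Denote the outcome of $\VI$ in the new
net by $\sim'$. We show that its restriction to the old configurations is a
post-fixpoint of $\VI$ in the old net. Let $s \sim' t$ be old, and let
$s \wstep{\ell_i} s'$ in the old net. In the new net
$s \wstep{e} u \wstep{e} s'$ for an intermediate $u$ with the index $i$. So
$t \wstep{e} v$ for some $v \sim' u$.

The configuration $v$ is intermediate or has the control state $o$. The latter
is impossible, as $u$ can reach a deadlock by $e$-steps. An old configuration
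can perform arbitrarily many $e$-steps, while one with the control state $y_i$
can perform $i$ and no more. Hence $v$ has the index $i$, and
$v \wstep{e} t'$ for an old $t'$ with $s' \sim' t'$. This means that
$t \wstep{\ell_i} t'$ in the old net, as required.

So on the old configurations $\sim'$ is included in $\sim$. Those reachable
from $z(0)$ remain reachable, and by Theorem \ref{thm:threshold}$(iii)$ the
configuration $z(0)$ is not finite up to $\sim'$.

\medskip
\noindent
$(ii)$ We simulate the net of a program using the control states $1$ and $2$,
which select the speed at which the stack is counted down. The stack symbols
are $\bot$, $C$, $Z$ and, for each instruction $\iota$, four symbols
$I_\iota, Z_\iota, T_\iota, X_\iota$. For $i \in \{1,2\}$ we take the rules
\[
\begin{array}{lll}
(1,Z) \step{a} (1,Z), \quad & (1,Z) \step{b} (1,Z), \quad & \\[1mm]
(i,C) \step{a} (i,\varepsilon), & (i,C) \step{\tau} (1,Z), &
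(i,C) \step{b} (1,Z).
\end{array}
\]
For each instruction $\iota$, say $(q,\,k_1n+j_1) \vdash (r,\,k_2n+j_2)$, and
$i \in \{1,2\}$ we add
\[
\begin{array}{lll}
(1,Z) \step{\tau} (1,Z_\iota\bot), & & \\[1mm]
(1,Z_\iota) \step{\tau} (1,Z_\iota I_\iota), \quad &
(1,Z_\iota) \step{\tau} (1,Z), \quad &
(1,Z_\iota) \step{q} (1,T_\iota), \\[1mm]
(1,T_\iota) \step{a} (1,C^{j_1-1}), &
(1,T_\iota) \step{\tau} (1,Z), &
(1,T_\iota) \step{b} (1,X_\iota), \\[1mm]
(1,X_\iota) \step{r} (2,C^{j_2}), &
(1,X_\iota) \step{\tau} (1,Z), & \\[1mm]
(i,I_\iota) \step{a} (i,C^{k_i-1}), &
(i,I_\iota) \step{\tau} (1,Z), &
(i,I_\iota) \step{b} (1,Z).
\end{array}
\]
There is no rule for $\bot$, and no silent rule pops. For all $\iota$, all
$n,n' \in \Nat$ and all words $w$ relate
\[
\begin{array}{lll}
z(n') & \mbox{with} & (1,Zw) \mbox{ and } (1,Z_\iota I_\iota^n \bot w),\\[1mm]
t_\iota(n) & \mbox{with} & (1,T_\iota I_\iota^n \bot w), \\[1mm]
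x_\iota(n) & \mbox{with} & (1,X_\iota I_\iota^n \bot w), \\[1mm]
c_{k_i,j}(n) & \mbox{with} & (i,C^j I_\iota^n \bot w), \mbox{ where
$i \in \{1,2\}$ and $0 \leq j \leq k_i$.}
\end{array}
\]

In the last three rows the steps of related configurations correspond one to
one and lead to related configurations. In the first row $z(n')$ can silently
reach every $z(n)$. Likewise each of the pushdown configurations listed there
can silently reach one of the form $(1,Zw')$ and, for any $\iota$ and $n$, one
of the form $(1,Z_\iota I_\iota^n\bot w')$. So each side can match any step of
the other after silent steps that stay within the first row.

The symmetric closure of this relation is thus a post-fixpoint of $\BR$, and
$z(0) \simeq (1,Z)$. Every configuration reachable from one of these two is
then branching bisimilar to a configuration reachable from the other. So the
claim follows from Theorem \ref{thm:main}$(i)$.
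\end{proof}

\section{Comparison with the results of G\"oller and Parys}
\label{sec:comp}

The 2-\textsc{ExpTime}-hardness proved in \cite{GP26} for deterministic silent
steps was, to our knowledge, the best lower bound for weak bisimulation
finiteness of pushdown systems. Theorem \ref{thm:main} answers the question
raised there about the unrestricted case. It shows that the restriction in
their upper bound cannot be dropped, even if the stack is a counter without a
test for zero. By contrast, for one-counter automata without silent steps
finiteness is decidable in polynomial time \cite{BGJ14}.

Our nets use nondeterministic silent steps in two places. The pool uses them
to choose a counter value, and the other configurations use them to enter the
pool. Theorem \ref{thm:restr}$(ii)$ shows that neither use requires access to
the contents of the stack below its top.

As recalled in \cite{GP26}, weak bisimulation finiteness was known to be
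undecidable for Petri nets \cite{JE96}. A one-counter net is a Petri net in
which only one place is unbounded, so Theorem \ref{thm:main} strengthens that
result as well.

\section{Concluding remarks}
\label{sec:conc}

We showed that finiteness of pushdown systems is undecidable for the usual
ways of abstracting from silent steps. The proof passes twice between
elimination procedures on different lattices. The outcome of $\LV$ yields a
post-fixpoint of the most demanding of the three operators on relations, and
the outcome of the least demanding one yields post-fixpoints of $\LV$. Because
the pool branches infinitely, the rounds of the elimination would be hard to
describe. Monotonicity made it unnecessary to describe them.

Two special cases are not settled by our construction. The first is that of
pushdown systems with one control state. We need to count the same stack down
at two speeds, and this is what the second control state in Theorem
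\ref{thm:restr}$(ii)$ is for. The second is that of pushdown systems whose
silent rules are nondeterministic but all pop. There each configuration has
finitely many weak successors, so none can offer infinitely many copies.

\end{document}
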